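\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=33mm]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{question}[proposition]{Question}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\cs}{\mathrm{cs}}
\newcommand{\ks}{\mathrm{ks}}
\newcommand{\KS}{\mathsf{KS}}
\newcommand{\Top}{\mathrm{Top}}
\newcommand{\Wh}{\operatorname{Wh}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\ol}{\overline}
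\newcommand{\sm}{\setminus}
\newcommand{\Crow}{C^{\mathrm{row}}}
\newcommand{\Ccol}{C^{\mathrm{col}}}
\newcommand{\Ctop}{C^{\mathrm{top}}}

\begin{document}
\title{Stably exotic $3$-manifolds in $4$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that topologically isotopic smooth $3$-manifolds in a closed, orientable $4$-manifold need not become smoothly isotopic after connected sums with $S^2\times S^2$, however many are taken and wherever they are placed. We also bound the size of such families, and show that the bound is attained. In particular there are no examples in simply-connected $4$-manifolds. A closed, orientable, prime $3$-manifold $Y$ occurs in an example if and only if $\pi_1(Y)$ is infinite and $H_1(Y;\Z/2)\neq0$.
\end{abstract}
\maketitle

\section{Introduction}

Much of the difference between the smooth and topological categories in dimension four is erased by \emph{stabilisation}, that is, by adding $S^2\times S^2$ summands. Compact, orientable, smooth $4$-manifolds that are homeomorphic have diffeomorphic stabilisations, by Wall~\cite{Wall-b} and Gompf~\cite{Gompf}. On a closed, simply-connected $4$-manifold, a topological isotopy between diffeomorphisms can be traded for a smooth one after stabilising, by Kreck~\cite{Kreck79} and Quinn~\cite{Quinn} (see also~\cite{GGHKP}). Orson--Powell--Randal-Williams~\cite{OPRW} proved this for further fundamental groups.

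For topologically isotopic surfaces, Galvin~\cite{Galvin} obtained the analogous result in simply-connected $4$-manifolds. Galvin--Orson--Powell~\cite{GOP} extended it to many other fundamental groups, and to all of them if the components of the surfaces are null-homologous mod~$2$. Galvin--Kasprowski~\cite{GK} found surfaces that remain exotic under all stabilisations, but these lie in nonorientable $4$-manifolds and are compared up to homeomorphism of pairs, not isotopy.

This article is about codimension one. A \emph{hypersurface} in a smooth, compact, connected, oriented $4$-manifold $X$ will mean a smooth, closed, connected, orientable $3$-dimensional submanifold of the interior. Since a hypersurface may separate, it matters where the new summands go, and we allow every choice. Two hypersurfaces are \emph{smoothly stably isotopic} if they can be made equal by finitely many of the following \emph{moves}: change one of them by a smooth isotopy, or stabilise the ambient manifold in a ball disjoint from both.

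\begin{question}\label{q:main}
Are topologically isotopic hypersurfaces always smoothly stably isotopic?
\end{question}

Gauge theory provides hypersurfaces that are topologically but not smoothly isotopic~\cite{IKMT,AR}. The closest earlier result is due to Konno--Mukherjee--Taniguchi~\cite{KMT}, who found such pairs in a simply-connected $4$-manifold that remain exotic after an arbitrary number of stabilisations. Corollary~\ref{cor:main} below shows that this persistence depends on the position of the summands, so their examples do not decide Question~\ref{q:main}. We show that the answer is no. Write $W_n$ for the connected sum of $n$ copies of $S^2\times S^2$.

\begin{thmx}\label{thm:A}
Let $(N,Y)$ be one of the following pairs.
\begin{enumerate}[label=(\roman*)]
\item\label{A:free} $N=\#^b(S^1\times S^3)$ is the double of $\natural^b(S^1\times D^3)$ along $Y=\#^b(S^1\times S^2)$, with $b\geq1$.
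\item\label{A:interval} $N=Y\times[-1,1]$, where $Y=Y\times\{0\}$ is a closed, orientable, aspherical $3$-manifold.
\item\label{A:circle} $N=Y\times S^1$, where $Y=Y\times\{\mathrm{pt}\}$ is as in \ref{A:interval}.
\end{enumerate}
Form $X=N\#W_{16}$ by adding eight summands on each side of $Y$. Then $X$ contains $|H_1(Y;\Z/2)|$ hypersurfaces that are topologically isotopic to $Y$, no two of which are smoothly stably isotopic. Each is the image of $Y$ under a diffeomorphism of $X$.
\end{thmx}

The smallest case is a pair of copies of $S^1\times S^2$ in $(S^1\times S^3)\#W_{16}$. The fundamental group there is $\Z$, for which neither diffeomorphisms nor surfaces can behave in this way~\cite{OPRW,GOP}. Our second theorem shows that the families in Theorem~\ref{thm:A} are as large as possible.

\begin{thmx}\label{thm:B}
Let $Y\subseteq X$ be a hypersurface and let $G$ be the image of $\pi_1(Y)\to\pi_1(X)$.
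\begin{enumerate}[label=(\roman*)]
\item\label{B:bound} Among any $|H_1(G;\Z/2)|+1$ hypersurfaces that are topologically isotopic to $Y$, two are smoothly stably isotopic.
\item\label{B:finite} If $\pi_1(Y)$ is finite, then every hypersurface that is topologically isotopic to $Y$ is smoothly stably isotopic to $Y$.
\end{enumerate}
\end{thmx}

A closed, orientable, prime $3$-manifold with infinite fundamental group is either aspherical or $S^1\times S^2$. So the two theorems have the following consequences.

\begin{corollary}\label{cor:main}\leavevmode
\begin{enumerate}[label=(\roman*)]
\item Question~\ref{q:main} has a positive answer if $X$ is simply-connected. It also has a positive answer, in every $X$, for $\Z/2$-homology spheres.
\item Let $Y$ be a closed, orientable, prime $3$-manifold. Some closed, orientable $4$-manifold contains two copies of $Y$ that are topologically isotopic but not smoothly stably isotopic if and only if $\pi_1(Y)$ is infinite and $H_1(Y;\Z/2)\neq0$.
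\end{enumerate}
\end{corollary}

\begin{remark}
We do not determine the largest such family for every pair $(X,Y)$, and we do not extend Corollary~\ref{cor:main}(ii) to all connected sums. Theorem~\ref{thm:A} rests on published results only. Theorem~\ref{thm:B} also uses results from the preprints~\cite{Gabai,GN,OPRW}, which are stated in Theorem~\ref{thm:inputs}.
\end{remark}

\subsection*{Outline of the proofs}
\begin{itemize}[leftmargin=*]
\item In Section~\ref{sec:invariant} we attach a class $e_Y(\Psi)\in H_1(Y;\Z/2)$ to a topological isotopy $\Psi$ from $Y$ to another hypersurface. It is a relative Casson--Sullivan invariant.
\item In Section~\ref{sec:realise} we realise every value of this class after sixteen stabilisations. In two situations the realising isotopy can be chosen to return $Y$ to itself.
\item In Section~\ref{sec:vanishing} we show that if $e_Y(\Psi)=0$, then the hypersurfaces are smoothly stably isotopic.
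\item In Section~\ref{sec:survive} we prove the converse for the first two pairs in Theorem~\ref{thm:A}, using topological rigidity in dimension five.
\item In Section~\ref{sec:complete} we deduce the two theorems.
\end{itemize}

\subsection*{Discussion of the proofs}
Our starting point is the main idea of Galvin--Orson--Powell \cite[Proposition~2.13 and Lemma~4.3]{GOP}. They observe that an ambient isotopy confines the Casson--Sullivan invariant of a surface exterior to meridians. It can then be altered inside a simply-connected piece of the ambient manifold, where homology determines topological isotopy classes, whatever $\pi_1(X)$ may be.

For a hypersurface, the role of a meridian is played by the two push-offs of a loop $\gamma\subseteq Y$. These need not lie in any simply-connected piece. The new step, Proposition~\ref{prop:realise}, makes the localisation work regardless. We write $W_8$ topologically as the sum of the $E_8$-manifold and its mirror image, so that $W_{16}$ becomes a two-by-two array of nonsmoothable summands. Its rows lie on opposite sides of $Y$. Sliding one column around $\gamma$ gives a homeomorphism that preserves $Y$ and has Casson--Sullivan invariant $[\gamma]$ on each side. But each column is also a copy of $W_8$, and the passage from rows to columns takes place in a simply-connected piece. As a result the slide is isotopic to a diffeomorphism, and the image of $Y$ under it is the new hypersurface. Carrying an $E_8$ summand around a loop is itself an old device; compare Kreck's nonorientable exotic pairs~\cite{Kreck84}.

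Section~\ref{sec:vanishing} follows the scheme of \cite[Sections~3--6]{GOP}. Their hypotheses serve to control a secondary obstruction in $H_2(X;\Z/2)$. We need no such hypotheses, because in codimension one the class $e_Y(\Psi)$ controls that obstruction too.

\subsubsection*{Conventions}
\begin{itemize}[leftmargin=*]
\item Homology and cohomology have $\Z/2$ coefficients unless others are shown. We use Poincar\'e duality without comment.
\item A \emph{pseudo-isotopy} of $X$ is a homeomorphism $P$ of $X\times I$ that is the identity near $L:=(X\times\{0\})\cup(\partial X\times I)$ and has the form $P_1\times\Id$ near $X\times\{1\}$. An \emph{isotopy} of $X$ is a level-preserving pseudo-isotopy. Both are topological unless called smooth.
\item A homeomorphism is \emph{smooth near} a set if it restricts to a diffeomorphism from a neighbourhood of that set onto its image.
\item If a homeomorphism or pseudo-isotopy is the identity over a ball in which we stabilise, we extend it by the identity and keep its name.
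\end{itemize}

\section{The Casson--Sullivan invariant of an isotopy along a hypersurface}\label{sec:invariant}

\subsection{The Casson--Sullivan invariant}
Let $f\colon M\to M'$ be a homeomorphism of smooth manifolds, of any dimension, that is smooth near a closed subpolyhedron $K$. The given and the pulled-back smooth structures determine two lifts of the stable tangent microbundle of $M$ to $B\mathrm{PL}$, which agree near $K$. Since $\Top/\mathrm{PL}\simeq K(\Z/2,3)$, their difference is a class
\[\cs(f\text{ rel }K)\in H^3(M,K).\]
We use the following standard properties \cite[Essay~IV, \S10]{KS}; see also \cite[\S2]{Galvin} and \cite[\S2.1]{GOP}.
\begin{enumerate}[label=(CS\arabic*)]
\item\label{CS1} The class vanishes for diffeomorphisms and is unchanged by isotopies of $f$ that are fixed near $K$. It is natural for shrinking $K$, for restriction to open subsets, and for restriction to a boundary face near which $f$ is a product.
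\item\label{CS2} We have $\cs(gf\text{ rel }K)=\cs(f\text{ rel }K)+f^*\cs(g\text{ rel }f(K))$.
\item\label{CS3} If $M$ is compact, the suspension of $\cs(f\text{ rel }\partial M)$ is the Kirby--Siebenmann class of the mapping cylinder of $f$, relative to its smooth boundary.
\end{enumerate}
For a compact $4$-manifold $M$ we write $\cs(f)\in H_1(M)$ for the dual of $\cs(f\text{ rel }\partial M)$. For a compact topological $5$-manifold $Z$ with a smooth structure on its boundary, we write $\ks(Z)\in H_1(Z)$ for the dual of the relative Kirby--Siebenmann class. It is additive under gluing along smooth pieces of the boundary.

\subsection{The invariant along a hypersurface}
Let $Y\subseteq X$ be a hypersurface and put $L_Y:=L\cup(Y\times\{1\})$. As $X\times I$ deformation retracts to $L$, the connecting map
\[\delta\colon H^2(Y)=H^2(L_Y,L)\longrightarrow H^3(X\times I,L_Y)\]
is an isomorphism.

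\begin{definition}
A pseudo-isotopy $P$ \emph{carries $Y$ to $Y'$} if $P_1$ is smooth near $Y$ and $P_1(Y)=Y'$. In this case we set
\[e_Y(P):=\delta^{-1}\cs(P\text{ rel }L_Y)\in H^2(Y)\cong H_1(Y).\]
\end{definition}

If two hypersurfaces are topologically isotopic, then some isotopy carries one to the other. Indeed, homeomorphisms of $3$-manifolds are isotopic to diffeomorphisms, and bicollars are unique up to ambient isotopy.

When $P_1$ is a diffeomorphism, the same recipe with $\partial(X\times I)$ in place of $L_Y$ gives a class
\[\KS(P)\in H^2(X,\partial X)\cong H_2(X).\]
By \ref{CS3} this is the obstruction studied in~\cite{OPRW}. By \ref{CS1} and \ref{CS2} it is additive under composition, and it is natural for extension by the identity. In particular it is unchanged by stabilising $P$.

\begin{lemma}\label{lem:e}
Suppose that $P$ carries $Y$ to $Y'$.
\begin{enumerate}[label=(\roman*)]
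\item\label{e:local} The class $e_Y(P)$ depends only on the restriction of $P$ to a neighbourhood of $Y\times I$. It vanishes if $P$ is smooth near $Y\times I$.
\item\label{e:comp} If $Q$ carries $Y'$ to $Y''$, then $e_Y(QP)=e_Y(P)+P_1^*e_{Y'}(Q)$.
\item\label{e:ext} The connecting map $H^2(Y)\to H^3(X,Y\cup\partial X)$ sends $e_Y(P)$ to $\cs(P_1\text{ rel }Y\cup\partial X)$. In particular, if $Y$ separates and $A$ is the closure of one side, then $\cs(P_1|_A)$ is the image of $e_Y(P)$ under $H_1(Y)\to H_1(A)$.
\item\label{e:KS} If $P_1$ is a diffeomorphism, then $H^2(X,\partial X)\to H^2(Y)$ sends $\KS(P)$ to $e_Y(P)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each part follows from the naturality of connecting maps and of $\cs$, applied to a map of triples. Write $T=(X\times I,L_Y,L)$.

For \ref{e:local}, use the inclusion of $(Y\times I,Y\times\partial I,Y\times\{0\})$ in $T$. It shows that restriction $H^3(X\times I,L_Y)\to H^3(Y\times I,Y\times\partial I)$ is an isomorphism. For \ref{e:comp}, use \ref{CS2} and the map $P\colon T\to(X\times I,L_{Y'},L)$. For \ref{e:ext}, use the inclusion of $(X,Y\cup\partial X,\partial X)\times\{1\}$ in $T$, and recall that $H^2(\partial A)\to H^3(A,\partial A)$ is dual to $H_1(\partial A)\to H_1(A)$. For \ref{e:KS}, use the inclusion of $T$ in $(X\times I,\partial(X\times I),L)$.
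\end{proof}

To stabilise an isotopy we must first make it stationary on a ball.

\begin{lemma}\label{lem:ball}
Let $f_t\colon M\to M'$ be a path of homeomorphisms of smooth $4$-manifolds, constant near $\partial M$, with $f_0$ and $f_1$ smooth near an interior point $p$. After deforming the path rel.\ endpoints, there are a ball $B$ around $p$ and a smooth isotopy $S$ of $M'$ such that $f_t=S_tf_0$ on $B$.
\end{lemma}

\begin{proof}
The spaces of smooth and of topological embeddings of $\mathbb{R}^4$ in the interior of $M'$ fibre over that interior, with fibres equivalent to $\mathrm{O}(4)$ and $\Top(4)$ respectively~\cite{Kister}. The space $\Top(4)/\mathrm{O}(4)$ is simply-connected \cite[\S8.7]{FQ}. So the restriction of $f_t$ to a small chart around $p$ is homotopic rel.\ endpoints to a path of smooth embeddings. Now apply smooth isotopy extension to this path, and parametrised topological isotopy extension~\cite{EK} to the homotopy.
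\end{proof}

Suppose an isotopy $\Psi$ carries $Y$ to $Y'$, and apply the lemma at a point of $Y$. Then $S^{-1}\Psi$ is the identity on a ball around that point, and it carries $Y$ to a hypersurface smoothly isotopic to $Y'$. By \ref{CS1} and Lemma~\ref{lem:e}, it has the same invariant as $\Psi$. We refer to this replacement as \emph{normalising} $\Psi$.

\section{Realising the invariant by sliding $E_8$-manifolds}\label{sec:realise}

\subsection{The construction}
The following lemma is where we use simple connectivity.

\begin{lemma}\label{lem:local}
Every homeomorphism of $D^4\#W_{16}$ that is the identity near the boundary is isotopic, rel.\ boundary, to a diffeomorphism.
\end{lemma}

\begin{proof}
By Wall~\cite{Wall-a}, every automorphism of the intersection form of $W_{16}$ is induced by a diffeomorphism, and we may arrange that it fixes a ball. Homeomorphisms of $D^4\#W_{16}$ that fix the boundary and agree on integral homology are isotopic rel.\ boundary. This is the theorem of Perron and Quinn \cite{Perron,Quinn,GGHKP}, in the relative form \cite[Corollary~C]{OP}.
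\end{proof}

\begin{proposition}\label{prop:realise}
Let $Y\subseteq X$ be a hypersurface and let $O\subseteq X$ be a neighbourhood of a point of $Y$. There is a stabilisation $X'=X\#W_{16}$, formed inside $O$ with eight summands on each side of $Y$, with the following property. For every loop $\gamma$ in $Y$ there are a diffeomorphism $\varphi_\gamma$, a homeomorphism $h_\gamma$, and an isotopy $\Psi^\gamma$ of $X'$, all supported in a stabilised bicollar of $Y$, such that:
\begin{enumerate}[label=(\roman*)]
\item\label{r:end} $h_\gamma$ is the identity near $Y$, and $\Psi^\gamma_1=\varphi_\gamma h_\gamma^{-1}$;
\item\label{r:e} $\Psi^\gamma$ carries $Y$ to $Y_\gamma:=\varphi_\gamma(Y)$, and $e_Y(\Psi^\gamma)=[\gamma]$;
\item\label{r:null} if $\gamma$ is null-homotopic in $X$, then $\varphi_\gamma$ is smoothly isotopic to $\Id_{X'}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose a bicollar $C=Y\times[-1,1]$ and a $3$-ball $U\subseteq Y$ with $U\times[-1,1]\subseteq O$. Let $D$ and $D'$ be disjoint $3$-balls in the interior of $U$. We call the boxes
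\[U\times[\tfrac18,\tfrac58],\qquad U\times[-\tfrac58,-\tfrac18]\]
the upper and lower \emph{rows}, and we call $D\times[-\frac12,\frac12]$ and $D'\times[-\frac12,\frac12]$ the \emph{columns}. All four lie in a single smooth ball $B\subseteq C$.

Let $E$ be the closed, simply-connected topological $4$-manifold with intersection form $E_8$, and let $\ol E$ be $E$ with the opposite orientation. Both have nonzero Kirby--Siebenmann invariant, and $E\#\ol E$ is homeomorphic to $W_8$~\cite{Freedman,FQ}. We build three manifolds from $C$. The smooth manifold $\Crow$ has a copy of $W_8$ added in each row, and the smooth manifold $\Ccol$ has a copy of $W_8$ added in each column. The topological manifold $\Ctop$ has four summands added, in small balls placed as follows.
\[
\begin{array}{c|cc}
 & D & D'\\ \hline
(\tfrac14,\tfrac12)\rule{0pt}{12pt} & E & \ol E\\[2pt]
(-\tfrac12,-\tfrac14) & \ol E & E
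\end{array}
\]
Define $X'$ by replacing $C$ with $\Crow$.

Every row and every column of $\Ctop$ contains one copy of $E$ and one of $\ol E$. So there are homeomorphisms
\[\Crow\xrightarrow{\ \eta\ }\Ctop\xrightarrow{\ \kappa\ }\Ccol,\]
where $\eta$ is the identity outside the rows and $\kappa$ is the identity outside the columns. Over $B$, the composite is a homeomorphism between two smooth copies of $D^4\#W_{16}$, and elsewhere it is the identity. By Lemma~\ref{lem:local} it is isotopic, relative to the complement of $B$, to a diffeomorphism $\lambda\colon\Crow\to\Ccol$.

Next we define the slides. Choose a smooth isotopy $\theta_t$ of $Y$ that is the identity near $D'$, moves $D$ once around $\gamma$, and ends with a map that is the identity near $D$. This is possible because $Y$ is orientable. For a smooth function $\beta\colon[-1,1]\to[0,1]$ that vanishes near $\pm1$, put
\[\theta^\beta\colon C\to C,\qquad \theta^\beta(y,r)=(\theta_{\beta(r)}(y),r).\]
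If $\beta=1$ on $\{\frac14\leq|r|\leq\frac12\}$, then $\theta^\beta$ fixes the four small balls, so it extends by the identity to a homeomorphism $\sigma^\beta$ of $\Ctop$. Choose two such functions, with $\beta_0=0$ near $0$ and with $\beta_1=1$ near $[-\frac12,\frac12]$. Linear interpolation between them gives an isotopy from $\sigma^{\beta_0}$ to $\sigma^{\beta_1}$.

The map $\theta^{\beta_1}$ is the identity on both columns. Hence $s:=\kappa\sigma^{\beta_1}\kappa^{-1}$ is the extension of $\theta^{\beta_1}$ by the identity to $\Ccol$, and so it is a diffeomorphism. Define
\[h_\gamma:=\eta^{-1}\sigma^{\beta_0}\eta,\qquad \varphi_\gamma:=\lambda^{-1}s\lambda .\]
Then $\varphi_\gamma$ is a diffeomorphism and $h_\gamma$ is the identity near $Y$. Both are isotopic, relative to $\partial C$, to $\eta^{-1}\sigma^{\beta_1}\eta=(\kappa\eta)^{-1}s(\kappa\eta)$. So there is an isotopy $\Psi^\gamma$ of $\Crow$ ending at $\varphi_\gamma h_\gamma^{-1}$. Extending everything by the identity to $X'$ proves \ref{r:end}.

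For \ref{r:e}, let $A=(Y\times[0,1])\#W_8$ be the upper half of $\Crow$ and let $h=h_\gamma|_A$. The inclusion identifies $H_1(Y)$ with $H_1(A)$, and $h$ acts trivially on this group. By Lemma~\ref{lem:e}\ref{e:local}, \ref{e:ext} and by \ref{CS2},
\[e_Y(\Psi^\gamma)=\cs(h^{-1})=\cs(h).\]
Let $T$ be the mapping torus of $h$. The map $H_1(A)\to H_1(T)$ is injective by the Wang sequence, and it sends $\cs(h)$ to $\ks(T)$ by \ref{CS3}. On the other hand, $\eta$ identifies $T$ with the mapping torus of $\sigma^{\beta_0}$ on the upper half of $\Ctop$. The mapping torus of $\theta^{\beta_0}$ on $Y\times[0,1]$ is diffeomorphic to $Y\times[0,1]\times S^1$, and $T$ is obtained from it by replacing tubular neighbourhoods of two sections by $(E\sm\mathring D^4)\times S^1$ and $(\ol E\sm\mathring D^4)\times S^1$. By additivity, $\ks(T)$ is the sum of the classes of these sections. One section is constant and the other runs once around $\gamma$, so the sum is $[\gamma]$. Thus $\cs(h)=[\gamma]$.

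For \ref{r:null}, consider the smooth isotopy $\theta^{t\beta_1}$ of $X$. It fixes the second column, and it restricts to a loop of embeddings of the first column in the complement of the second. The space of such oriented embeddings is equivalent to the oriented frame bundle of that complement. If $\gamma$ is null-homotopic in $X$, the class of the loop therefore comes from $\pi_1(\mathrm{SO}(4))$. We choose $\theta$ so that this class is trivial, by including a full rotation of $D$ if necessary. By isotopy extension, $\theta^{\beta_1}$ is then smoothly isotopic to $\Id_X$ relative to both columns. It follows that the extensions of $s$ and of $\varphi_\gamma$ over $X\sm C$ are smoothly isotopic to the identity.
\end{proof}

\subsection{Isotopies that return the hypersurface to itself}

\begin{proposition}\label{prop:return}
Let $X'$ be as in Proposition~\ref{prop:realise} and let $\gamma$ be a loop in $Y$. Suppose that $\gamma$ is null-homotopic in $X$, or that $\pi_1(Y)$ is finite. Then there is an isotopy $\Phi$ of $X'$ such that $\Phi_1$ is the identity near $Y$ and $e_Y(\Phi)=[\gamma]$.
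\end{proposition}

\begin{proof}
In the first case, compose $\Psi^\gamma$ with a smooth isotopy ending at $\varphi_\gamma^{-1}$. The result ends at $h_\gamma^{-1}$, and its invariant is $[\gamma]$ by Lemma~\ref{lem:e}.

Now let $\pi=\pi_1(Y)$ be finite. We first find a homeomorphism $u$ of $Y\times I$, equal to the identity near the boundary, with $\cs(u)=[\gamma]$. This is the surgery argument that Galvin uses for unstable realisation in~\cite{Galvin}. Passing to an odd power of $\gamma$, we may assume that it has order $2^k$. Embed $\gamma$ in the interior of $Y\times I\times I$ and replace a tubular neighbourhood by $S^1\times(E\sm\mathring D^4)$. The result has Kirby--Siebenmann class $[\gamma]$, and it admits a degree one normal map to $Y\times I\times I$ that is the identity on the boundary. The surgery obstruction lies in the image of
\[L_5^s(\Z[\Z])\to L_5^s(\Z[\Z/2^k])\to L_5^s(\Z[\pi]),\]
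and the middle group is zero \cite[\S3.3]{Wall76}. So surgery produces an $s$-cobordism $Z$, rel.\ boundary, from $Y\times I$ to itself. By bordism invariance, $\ks(Z)=[\gamma]$. As $\pi$ is finite, $Z$ is a product \cite[Theorem~7.1A]{FQ}. It is therefore the mapping cylinder of a homeomorphism $u$, and $\cs(u)=[\gamma]$ by \ref{CS3}.

Take a bicollar $Y\times[-1,1]\subseteq X'$, and let $u_r$ be a copy of $u$ supported in $Y\times[r,r+\frac12]$. As $r$ runs from $\frac14$ to $-\frac34$, the maps $u_{1/4}u_r^{-1}$ form an isotopy $\Phi$. Its end is the identity near $Y$ and agrees with $u_{1/4}$ on $Y\times[0,1]$. Applying Lemma~\ref{lem:e}\ref{e:ext} in the bicollar gives $e_Y(\Phi)=[\gamma]$.
\end{proof}

\section{Obtaining a smooth stable isotopy when the invariant vanishes}\label{sec:vanishing}

We need five results on pseudo-isotopies, the same ones that are combined in~\cite{GOP}.

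\begin{theorem}\label{thm:inputs}
Let $M$ be a smooth, compact, connected, oriented $4$-manifold.
\begin{enumerate}[label=(\alph*)]
\item\label{in:FQ} \textup{(\cite[Theorem~8.6(2)]{FQ}; see \cite[Proposition~2.6]{GOP}.)} Let $f\colon M\to M'$ be a homeomorphism to a smooth manifold that is smooth near $\partial M$ and near a ball, with $\cs(f)=0$. For some $k$, stabilising in that ball, there is a pseudo-isotopy $\Theta$ of $M\#W_k$ such that $(f\#\Id)\Theta_1$ is a diffeomorphism.
\item\label{in:OPRW} \textup{(\cite[Theorems~B and~F]{OPRW}.)} If $P_1$ is a diffeomorphism and $\KS(P)=0$, then $P$ is isotopic rel.\ $\partial(M\times I)$ to a smooth pseudo-isotopy. For some $k$, every class in $H_2(M\#W_k)$ is $\KS(P)$ for a pseudo-isotopy $P$ of $M\#W_k$ ending at a diffeomorphism.
\item\label{in:GN} \textup{(\cite[Theorem~1.1 and Proposition~1.3]{GN}.)} There is a homomorphism $\Sigma$ from isotopy classes of pseudo-isotopies of $M$ to $\Wh_2(\pi_1(M))$. It vanishes on isotopies, and on smooth pseudo-isotopies it is the Hatcher--Wagoner invariant. It is natural for extension by the identity over a $4$-manifold attached along a connected part of $\partial M$.
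\item\label{in:Singh} \textup{(\cite[Theorem~E]{Singh}.)} Each element of $\Wh_2(\pi_1(M))$ is $\Sigma(P)$ for a smooth pseudo-isotopy $P$ of some $M\#W_k$.
\item\label{in:Gabai} \textup{(\cite[Theorem~2.5]{Gabai}.)} If $P$ is a smooth pseudo-isotopy with $\Sigma(P)=0$, then $P_1$ is smoothly isotopic to a diffeomorphism $g$ that fixes a ball, such that $g\#\Id_{W_k}$ is smoothly isotopic to the identity for some $k$.
\end{enumerate}
\end{theorem}

In \ref{in:FQ} the choice of ball is immaterial: by Lemma~\ref{lem:ball}, two stabilisations of $f$ by $W_k$ agree up to isotopy and composition with diffeomorphisms. Also, applying the naturality in \ref{in:GN} to the complement of a ball shows that $\Sigma$ is unchanged by stabilisation.

\begin{proposition}\label{prop:vanishing}
If an isotopy $\Psi$ of $X$ carries $Y$ to $Y'$ and $e_Y(\Psi)=0$, then $Y$ and $Y'$ are smoothly stably isotopic.
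\end{proposition}

\begin{proof}
Normalise $\Psi$, so that it is the identity on a ball $B$ around a point of $Y$. Then $Y\cap B=Y'\cap B$. Let $K$ be a closed bicollar of $Y$, so thin that $F:=\Psi_1$ is smooth near $K$ and both components of $\partial K$ meet the interior of $B$. If $Y$ does not separate, enlarge $K$ by a thin tube, disjoint from $B$, that joins these two components. By Quinn's smoothing of $1$-handles \cite[\S8.1]{FQ}, we may assume that $F$ is smooth near the tube, after composing $\Psi$ with an isotopy supported away from $Y\cup B$.

Let $M$ be the closure of $X\sm K$. Each component of $M$ meets $K$ in a connected $3$-manifold, and meets $B$ at points arbitrarily close to $K$. Note also that $H^i(K,Y)=0$ for $i\geq2$.

We will compose $\Psi$ with three pseudo-isotopies supported in $M$, each constructed one component at a time. Every step requires stabilisations. We perform them in $B\cap M$, so close to $K$ that the pseudo-isotopies already constructed are the identity there. These stabilisations avoid $Y$ and $Y'$, and they preserve all the invariants involved. We keep the names $X$ and $M$ throughout.

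\smallskip\noindent\emph{Step 1: smoothing the end.} By Lemma~\ref{lem:e}\ref{e:ext}, $\cs(F\text{ rel }Y\cup\partial X)=0$. Since $H^2(K,Y)=0$, the map $H^3(X,K\cup\partial X)\to H^3(X,Y\cup\partial X)$ is injective. So $\cs(F\text{ rel }K\cup\partial X)=0$, and hence $\cs(F|_M)=0$. Theorem~\ref{thm:inputs}\ref{in:FQ} gives a pseudo-isotopy $\Theta'$, supported in $M$, such that $\Psi\Theta'$ ends at a diffeomorphism of $X$.

\smallskip\noindent\emph{Step 2: killing $\KS$.} By Lemma~\ref{lem:e}\ref{e:local} and \ref{e:comp}, $e_Y(\Psi\Theta')=0$. By Lemma~\ref{lem:e}\ref{e:KS}, the class $\KS(\Psi\Theta')$ therefore restricts to zero in $H^2(Y)\cong H^2(K)$. In the exact sequence
\[H^2(X,K\cup\partial X)\to H^2(X,\partial X)\to H^2(K),\]
the first map is dual to $H_2(M)\to H_2(X)$. So $\KS(\Psi\Theta')$ comes from $H_2(M)$. Theorem~\ref{thm:inputs}\ref{in:OPRW} gives a pseudo-isotopy $\Theta''$, supported in $M$ and ending at a diffeomorphism, with $\KS(\Psi\Theta'\Theta'')=0$.

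\smallskip\noindent\emph{Step 3: killing $\Sigma$.} By Theorem~\ref{thm:inputs}\ref{in:Singh} there is a smooth pseudo-isotopy $\Theta'''$, supported in $M$, such that $\Theta:=\Theta'\Theta''\Theta'''$ has $\Sigma=0$ on each component of $M$. Put $P:=\Psi\Theta$. Since $\Psi$ is an isotopy, Theorem~\ref{thm:inputs}\ref{in:GN} gives $\Sigma(P)=0$. Since $\Theta'''$ is smooth, $P_1$ is a diffeomorphism and $\KS(P)=0$.

\smallskip
By Theorem~\ref{thm:inputs}\ref{in:OPRW} we may replace $P$ by a smooth pseudo-isotopy with the same end and with $\Sigma=0$. We have $P_1(Y)=Y'$, because $P_1=F$ on $K$. Take $g$ as in Theorem~\ref{thm:inputs}\ref{in:Gabai}, and isotope $Y$ smoothly to a hypersurface $Y''$ that misses the ball fixed by $g$. Then $g(Y'')$ also misses that ball, and it is smoothly isotopic to $Y'$. After stabilising in the ball, $Y''$ and $g(Y'')$ are smoothly isotopic.
\end{proof}

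\section{Showing that the invariant survives stabilisation}\label{sec:survive}

In this section $(N,Y)$ is as in case \ref{A:free} or \ref{A:interval} of Theorem~\ref{thm:A}. Then $Y$ separates $N$. The upper side $N_+$ is $\natural^b(S^1\times D^3)$ or $Y\times[0,1]$, so it is aspherical. The inclusions identify the fundamental groups of $Y$, $N_+$ and $N$ with a single group $\pi$. Tildes denote universal covers, and a lift of a map is \emph{equivariant} if it commutes with $\pi$.

\subsection{Homeomorphisms of one side}
The Farrell--Jones conjectures hold for $3$-manifold groups~\cite{BFL}. By the surgery exact sequence, they have the following standard consequence.

\begin{theorem}\label{thm:borel}
Let $V$ be a compact, aspherical $5$-manifold whose fundamental group is that of a compact $3$-manifold. Let $Z\to V$ be a homotopy equivalence from a compact topological $5$-manifold that restricts to a homeomorphism of the boundaries. Then it is homotopic rel.\ boundary to a homeomorphism.
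\end{theorem}

\begin{lemma}\label{lem:extend}
Let $g$ be a diffeomorphism of $\partial N_+$ that preserves the orientation and each component, and let $\wt g$ be an equivariant lift to $\partial\wt N_+$. Then $g$ extends to a diffeomorphism of $N_+$ with an equivariant lift extending $\wt g$.
\end{lemma}

\begin{proof}
In case \ref{A:free}, $g$ extends by Laudenbach--Po\'enaru~\cite{LP}. Since $\partial\wt N_+$ is connected, some lift of the extension restricts to $\wt g$. That lift is equivariant because its restriction is.

In case \ref{A:interval}, it suffices to find a smooth isotopy of each boundary component whose lift runs from the identity to $\wt g$, and to insert it in a collar. As $Y$ is aspherical and $\wt g$ is equivariant, $g$ is homotopic to the identity. It is then isotopic to the identity, by geometrisation and \cite{Waldhausen,Scott,BO,GMT}. The lift of this isotopy ends at an equivariant lift of $g$, which differs from $\wt g$ by a central element of $\pi$. If the centre is nontrivial, then $Y$ is Seifert fibred \cite{CJ,Gabai92}, and the centre is generated by orbits of smooth circle actions. Composing with the corresponding loops of diffeomorphisms removes the difference.
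\end{proof}

\begin{proposition}\label{prop:rigid}
Let $f$ be an orientation-preserving homeomorphism of $A=N_+\#W_m$ that is smooth near $\partial A$ and preserves each boundary component. If $f$ has an equivariant lift $\wt f$ that acts as the identity on $H_2(\wt A;\Z)$, then $\cs(f)=0$.
\end{proposition}

\begin{proof}
Extend $f|_{\partial A}$ over $N_+$ by Lemma~\ref{lem:extend}. After a smooth isotopy in the interior, the extension fixes the ball used for the connected sum, and its lift fixes every lift of that ball. We obtain a diffeomorphism of $A$ whose lift agrees with $\wt f$ on $\partial\wt A$ and acts trivially on $H_2(\wt A;\Z)$. Composing with its inverse does not change $\cs(f)$. So we may assume that $\wt f$ is the identity on $\partial\wt A$.

Since $\partial N_+\neq\emptyset$, the manifold $A$ is homotopy equivalent to the wedge of $N_+$ with the standard spheres $a_1,b_1,\dots,a_m,b_m$ of $W_m$. Let $V_a$ and $V_b$ be the traces of the surgeries on the $a_i$ and on the $b_i$ respectively. Each is a smooth cobordism, rel.\ boundary, from $A$ to $N_+$. Join them by the mapping cylinder $M_f$ of $f$, to get
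\[Z:=V_a\cup_AM_f\cup_AV_b.\]
Up to homotopy, $Z$ is obtained from $A$ by attaching $3$-cells along the $f(a_i)$ and the $b_i$. By hypothesis these form the standard $\Z[\pi]$-basis of $H_2(\wt A;\Z)$. Hence $\wt Z$ is acyclic, and $Z$ is aspherical with fundamental group $\pi$.

As a smooth manifold, $\partial Z=\partial(N_+\times I)$. Because $\wt f$ is the identity on $\partial\wt A$, this identification is covered by an isomorphism between the restrictions of the two universal $\pi$-covers. Since $N_+\times I$ is a classifying space for $\pi$, the identification extends to a map $Z\to N_+\times I$ that is an isomorphism on $\pi_1$. This is a homotopy equivalence. By Theorem~\ref{thm:borel}, the smooth structure on $\partial Z$ extends over $Z$, so $\ks(Z)=0$.

Finally, $V_a$ and $V_b$ are smooth. So by \ref{CS3}, $\ks(Z)$ is the image of $\cs(f)$ under the isomorphism $H_1(A)\to H_1(Z)$.
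\end{proof}

\subsection{Following a sequence of moves}
We say that a region \emph{supports} a subgroup $H$ of the second integral homology of the ambient manifold if every class in $H$ is represented in the region. For a side of a separating hypersurface, this property is preserved by topological isotopies and by both kinds of move. If the intersection form is nonzero on $H$, then the two sides of one hypersurface cannot both support $H$.

\begin{proposition}\label{prop:survive}
Apply Proposition~\ref{prop:realise} to $Y\subseteq N$, obtaining hypersurfaces $Y_\gamma$ in $X=N\#W_{16}$. If $Y_{\gamma_0}$ and $Y_{\gamma_1}$ are smoothly stably isotopic, then $[\gamma_0]=[\gamma_1]\in H_1(Y)$.
\end{proposition}

\begin{proof}
Write $Y_i=Y_{\gamma_i}$ and let $A_i=\varphi_{\gamma_i}(N_+\#W_8)$ be its upper side. Fix a sequence of moves that makes $Y_0$ and $Y_1$ equal. We use the same symbols $X$, $Y_i$, $A_i$ at every stage. Each $A_i$ is always diffeomorphic to a stabilisation of $N_+$, and $\pi_1(A_i)\to\pi_1(X)=\pi$ is always an isomorphism. So we may regard $\wt A_i$ as a connected subset of $\wt X$, and identify $H_1(A_i)$ with $H_1(\pi)=H_1(Y)$.

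Initially both $A_i$ are topologically isotopic to $N_+\#W_8$. So both support the homology of the upper $W_8$, at every stage. At the end they are sides of the same hypersurface, and hence $A_0=A_1$. It also follows that no stabilisation takes place in exactly one of $A_0$ and $A_1$. Otherwise, at the end, both sides would support the homology of that summand.

We claim that at every stage there is an orientation-preserving homeomorphism $f\colon A_0\to A_1$ with the following properties.
\begin{enumerate}[label=(\arabic*)]
\item It is smooth near $\partial A_0$ and sends $Y_0$ to $Y_1$.
\item It has an equivariant lift $\wt f$ that commutes with the two maps $H_2(\wt A_i;\Z)\to H_2(\wt X;\Z)$.
\item It satisfies $\cs(f)=[\gamma_0]+[\gamma_1]$.
\end{enumerate}
Initially, restrict the end of the isotopy $\Psi^{\gamma_1}(\Psi^{\gamma_0})^{-1}$ to $A_0$. Lifting the isotopy gives (2), and Lemma~\ref{lem:e}\ref{e:comp} and \ref{e:ext} give (3).

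If $Y_0$ or $Y_1$ is moved by a smooth ambient isotopy, compose $f$ with the end of that isotopy or with its inverse, and compose $\wt f$ with the corresponding map from the lifted isotopy. A stabilisation outside $A_0\cup A_1$ requires no change.

It remains to consider a stabilisation in a ball $B$ in the interior of $A_0\cap A_1$. Choose a lift $\wt B$, and a path in the interior of $\wt A_1$ from $\wt f(\wt B)$ to $\wt B$. Move $f(B)$ along the image of this path and use the topological disc theorem \cite[\S8.1]{FQ}. This isotopes $f$, away from the boundary, until $\wt f$ is the identity on $\wt B$. By equivariance it is then the identity on every lift of $B$. Now extend $f$ by the identity over the new summand. The new homology classes are fixed, so (2) persists, and (3) persists by \ref{CS1}. This proves the claim.

At the last stage, $f$ is a self-homeomorphism of $A_0\cong N_+\#W_m$. The intersection form on $H_2(\wt A_0;\Z)$ is nondegenerate, so this group injects into $H_2(\wt X;\Z)$. By (2), $\wt f$ acts on it as the identity. Proposition~\ref{prop:rigid} and (3) now give $[\gamma_0]+[\gamma_1]=0$.
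\end{proof}

\section{Completing the proofs of Theorems~\ref{thm:A} and~\ref{thm:B}}\label{sec:complete}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Choose one loop $\gamma$ in each class of $H_1(Y)$. By Proposition~\ref{prop:realise}, the hypersurfaces $Y_\gamma=\varphi_\gamma(Y)$ are topologically isotopic to $Y$. In cases \ref{A:free} and \ref{A:interval}, no two of them are smoothly stably isotopic, by Proposition~\ref{prop:survive}.

In case \ref{A:circle}, suppose that a sequence of moves makes $Y_{\gamma_0}$ and $Y_{\gamma_1}$ equal. Let $\wh X$ be the infinite cyclic cover, which is $Y\times\mathbb{R}$ with a copy of $W_{16}$ added in each period. Let $t$ be the upward deck translation. Fix a lift of $\Crow$, and let $\wh Y_0$ and $\wh Y_1$ be the lifts of the two hypersurfaces that it contains. Each isotopy in the sequence lifts, and each stabilisation lifts to an orbit of stabilisations. At the end, $\wh Y_0=t^k\wh Y_1$ for some $k\in\Z$.

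Let $H\subseteq H_2(\wh X;\Z)$ be the homology of the upper row in the chosen lift. Initially each $\wh Y_i$ is topologically isotopic to $Y\times\{0\}$. So at every stage its upper side supports $t^jH$ for $j\geq0$, and its lower side supports $t^jH$ for $j<0$. If $k\neq0$, then at the end both sides of $\wh Y_0$ support some $t^jH$, which is impossible. Thus $k=0$.

The two lifts sweep out a compact set during the moves. By isotopy extension, they are therefore smoothly stably isotopic in the part of $\wh X$ lying over a long compact interval. This part is obtained from the manifold in case \ref{A:interval} by adding further copies of $W_{16}$, away from both hypersurfaces. Hence $[\gamma_0]=[\gamma_1]$ by Proposition~\ref{prop:survive}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Suppose that an isotopy $\Psi$ carries $Y'$ to $Y''$, with $e_{Y'}(\Psi)=[\gamma]$. Assume that $\gamma$ is null-homotopic in $X$, or that $\pi_1(Y')$ is finite. Normalise $\Psi$, and stabilise sixteen times in the ball on which it is the identity. Proposition~\ref{prop:return} gives an isotopy $\Phi$ such that $\Psi\Phi$ carries $Y'$ to $Y''$ and
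\[e_{Y'}(\Psi\Phi)=[\gamma]+[\gamma]=0.\]
By Proposition~\ref{prop:vanishing}, $Y'$ and $Y''$ are smoothly stably isotopic. This proves \ref{B:finite}.

For \ref{B:bound}, let $Y_i$ be the given hypersurfaces and choose isotopies $\Psi^i$ carrying $Y$ to $Y_i$. For some $i\neq j$, the classes $e_Y(\Psi^i)$ and $e_Y(\Psi^j)$ have the same image in $H_1(G)$. Since $\pi_1(Y)\to G$ is onto, the kernel of $H_1(Y)\to H_1(G)$ is the image of the kernel of $\pi_1(Y)\to G$. So $e_Y(\Psi^i)+e_Y(\Psi^j)$ is represented by a loop $\gamma\subseteq Y$ that is null-homotopic in $X$.

The isotopy $\Psi^j(\Psi^i)^{-1}$ carries $Y_i$ to $Y_j$. By Lemma~\ref{lem:e}\ref{e:comp}, its invariant is represented by $\Psi^i_1(\gamma)$, which is again null-homotopic in $X$. By the first paragraph, $Y_i$ and $Y_j$ are smoothly stably isotopic.
\end{proof}

\end{document}
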